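\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\uT}{\overline{T}{}}
\newcommand{\uE}{\overline{E}}
\newcommand{\uC}{\overline{C}}
\newcommand{\uM}{\overline{M}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Limit classes, invariant distributions and convergence of imprecise Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all invariant imprecise distributions of an arbitrary imprecise Markov chain with finitely many states, and determine from which initial distributions the chain converges, and to what limit. The description rests on \emph{limit classes}, which are defined by comparing the probability of a transition inside a set with the probability of leaving the set. We prove that the chain converges from every initial distribution if and only if all limit classes are aperiodic. No assumption is made on the sets of transition probabilities. We also settle two questions of \v{S}kulj on extremal invariant distributions, and obtain the exact period and the exact dimension of the eigenspace in the convex spectral theorem of Akian and Gaubert.

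\medskip\noindent
{\bfseries Math. subj. class. (2020)} 60J10, 47H07, 47H09, 90C40
\end{abstract}

\section{Introduction}
In an \emph{imprecise Markov chain} the initial distribution and the rows of the transition matrix are only known to lie in given convex sets. Such chains were studied as Markov set chains (see \citep{hartfiel}) and later within the theory of imprecise probabilities of \citet{walley}. The case where all initial distributions lead to the same limit is well understood. A sufficient condition for it was given by \citet*{dchq}, and a characterisation by \citet{hermans}.

The case where the limit depends on the initial distribution was taken up by \citet{skulj}. He introduced \emph{minimal permanent classes}, and called an imprecise distribution \emph{extremal} if it gives each of them upper probability $0$ or $1$. His main theorems say that an extremal invariant distribution is determined by these values, and that a chain converges if the upper probabilities of all minimal permanent classes tend to $0$ or $1$. He left three problems open. Is every invariant imprecise distribution a convex combination of extremal ones? Does convergence on minimal permanent classes always imply convergence of the chain? What periodic behaviour is possible?

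The closest results on the last problem concern the orbits of the upper transition operator. \citet{ag} treat, more generally, convex monotone maps that commute with the addition of constants and have an eigenvector. They show that every orbit, corrected by the eigenvalue, approaches a cycle whose length divides the cyclicity of a \emph{critical graph}. They also show that the eigenspace is isomorphic to a convex set, closed under minima, whose dimension is at most the number of components of that graph. For piecewise affine maps both bounds are attained, as was known from the theory of decision processes with finitely many actions \citep{romanovsky,sf77,sf78}. In general they are not, and Akian and Gaubert point out that graphs like theirs cannot determine the dimension. More recently, \citet*{dbep} gave a sufficient condition for the convergence of all orbits of an upper transition operator. They proved it necessary when the operator is finitely generated and when all transient states are absorbed.

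The difficulty in the general case is that it is not enough to know which transitions are possible. Suppose that a move inside a set of states can be made with probability $\varepsilon$, but only at the risk of leaving the set. If the risk is $\varepsilon^2$, then with enough patience the move can be made at an arbitrarily small total loss. If the risk is $\varepsilon$, it cannot. We therefore introduce an accessibility relation \emph{relative to a set of states}, which admits the first kind of move and rejects the second. The maximal sets that are irreducible for their own relation will be called \emph{limit classes}, and their cyclic subclasses \emph{phases}.

Our first main result, Theorem~\ref{thm-orbits}, shows that the limit classes give the exact periods of the orbits and the exact dimension of the set of fixed points. In particular, all orbits converge if and only if all limit classes are aperiodic. This removes the additional assumptions from the criterion of \citet{dbep}, and the theorem holds for all maps considered by \citet{ag}. Theorem~\ref{thm-class} then puts all invariant imprecise distributions, extremal or not, in bijection with a family of convex sets of probability vectors on the phases. Theorem~\ref{thm-conv} gives a necessary and sufficient condition for convergence from an arbitrary initial distribution and identifies the limit. \v{S}kulj's theorems correspond to the finitely many convex sets that are faces of the simplex. Finally, Theorem~\ref{thm-questions} shows that his first two questions have negative answers, and determines the exceptional chains for which the answers are positive.

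Several ingredients have a history. The description of fixed points by a convex set closed under minima is due to \citet{ag}; what is new in Theorem~\ref{thm-orbits} is the identification of the classes on which this set has full dimension, and with it the exact period. Unbounded ratios between the probabilities of progress and of failure are used by \citet*{dahk} for limit-sure reachability in concurrent games. Our procedure for finding the limit classes is modelled on the decomposition of a decision process into maximal end components \citep{dealfaro}. The order on probability vectors in Section~\ref{s-inv} is the balayage order of potential theory. The proofs do not rely on any of these works.

Section~\ref{s-imc} fixes the notation. In Section~\ref{s-acc} we define the limit classes and use them to describe the orbits. Invariant distributions and convergence are treated in Section~\ref{s-inv}.

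\section{Imprecise Markov chains}\label{s-imc}
We follow the terminology of \citet{skulj}. Let $\X$ be a finite non-empty set of states. Real functions on $\X$ are called \emph{gambles}, $1_A$ is the indicator of $A\subseteq\X$, and $\|\cdot\|$ is the maximum norm. An \emph{imprecise expectation functional} (IEF) is a non-empty closed convex set $E$ of expectation functionals. It is determined by its \emph{upper expectation}
\[ \uE(f)=\max_{P\in E}P(f). \]
The upper expectations are exactly the subadditive, non-negatively homogeneous functionals with $\min f\le\uE(f)\le\max f$. They are monotone, commute with the addition of constants, and are determined by their values on non-negative gambles. Inclusions and convex combinations of IEFs correspond to inequalities and convex combinations of upper expectations. Convergence of IEFs means pointwise convergence of upper expectations.

An \emph{imprecise transition operator} (ITO) $T$ assigns an IEF $T(\cdot|x)$ to every state $x$. Its upper transition operator is $\uT f(x)=\max_{P\in T(\cdot|x)}P(f)$. If the chain starts from $E$, its distribution at time $n$ is the IEF $ET^n$ with upper expectation $f\mapsto\uE(\uT^nf)$. We call $E$ \emph{$T$-invariant} if $ET=E$.

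A set $A$ \emph{strongly leads} to $B$ in $r\ge1$ steps if $\uT^r1_B=1$ on $A$. A \emph{minimal permanent class} is a set that is minimal among the non-empty sets that strongly lead to themselves. An IEF $E$ is \emph{extremal} if $\uE(1_B)\in\{0,1\}$ for every minimal permanent class $B$.

The results of the next section do not need homogeneity, so we prove them for a wider class of operators.
\begin{definition}
A map $F\colon\RR^\X\to\RR^\X$ is a \emph{convex transition operator} if it is monotone, $f\mapsto Ff(x)$ is convex for every $x$, $F0=0$, and $F(f+c)=Ff+c$ for all constants $c$.
\end{definition}
Powers of such operators are again of this kind. They satisfy $\min f\le Ff\le\max f$ and $\|Ff-Fg\|\le\|f-g\|$. Every upper transition operator is an example. Moreover, let $G$ be convex and monotone, commute with the addition of constants, and have an eigenvector, $Gu=u+\lambda$. Then $Ff=G(u+f)-u-\lambda$ is a convex transition operator and $F^nf=G^n(u+f)-u-n\lambda$. Thus the setting of \citet{ag} is covered as well.

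\section{Accessibility relations and periodic orbits}\label{s-acc}
Throughout this section $F$ is a convex transition operator.

\subsection{Relative accessibility and limit classes}
For a state $x$ let
\[ \Nc_x=\{u\in\RR^\X\colon F(tu)(x)\le0\text{ for some }t>0\}. \]
By convexity and $F0=0$, the inequality then holds for all smaller $t\ge0$ as well. It follows that $\Nc_x$ is a convex cone. It contains $0$, and with every gamble it contains all smaller ones. For sets of states we write
\[ A\preceq_xB\quad\text{if}\quad 1_A-\kappa1_B\in\Nc_x\text{ for some }\kappa>0. \]
Any larger $\kappa$ will then also do. For $F=\uT$ the relation says that $P(1_A)\le\kappa P(1_B)$ for all $P\in T(\cdot|x)$. Its negation reads
\begin{equation}\label{eq-neg}
A\not\preceq_xB\iff F(a1_A-b1_B)(x)>0\text{ for all }a,b>0.
\end{equation}

\begin{lemma}\label{lem-dom}
The relation $\preceq_x$ is transitive, and $A\subseteq B$ implies $A\preceq_xB$. If $A\preceq_xB$ and $A'\preceq_xB$, then $A\cup A'\preceq_xB$.
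\end{lemma}
\begin{proof}
The three claims follow from the properties of $\Nc_x$ and, in turn, from
\begin{gather*}
1_A-\kappa\kappa'1_C=(1_A-\kappa1_B)+\kappa(1_B-\kappa'1_C),\qquad 1_A-1_B\le0\quad(A\subseteq B),\\
1_{A\cup A'}-(\kappa+\kappa')1_B\le(1_A-\kappa1_B)+(1_{A'}-\kappa'1_B).\qedhere
\end{gather*}
\end{proof}

\begin{definition}
Let $x,y\in W\subseteq\X$. We say that $y$ is \emph{accessible from $x$ relative to $W$}, and write $x\to_Wy$, if $\{y\}\not\preceq_xW^c$. A non-empty set $W$ is \emph{irreducible} if any two of its states, equal or not, are joined by a $\to_W$-path of positive length. A maximal irreducible set is a \emph{limit class}.
\end{definition}
For an ITO, with the conventions $0/0=0$ and $a/0=\infty$ for $a>0$, we have
\[ x\to_Wy\iff\sup_{P\in T(\cdot|x)}\frac{P(1_{\{y\}})}{P(1_{W^c})}=\infty. \]
In particular, $\to_\X$ is the one-step accessibility relation of \citet{dchq}, which \v{S}kulj calls weak.

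If $W\subseteq W'$, then $x\to_Wy$ implies $x\to_{W'}y$, by Lemma~\ref{lem-dom}. The union of two intersecting irreducible sets is therefore irreducible, and the limit classes are disjoint. We denote their union by $R$ and call the states in $Z=\X\setminus R$ \emph{transitory}.

The \emph{period} $d_W$ of a limit class $W$ is the greatest common divisor of the lengths of the cycles of $\to_W$, and $W$ is \emph{aperiodic} if $d_W=1$. As for any strongly connected graph (see \citep{seneta}), $W$ splits into $d_W$ non-empty cyclic subclasses, and every arrow leads from one of them to the next. If $k$ is a sufficiently large multiple of $d_W$, then any two states in the same subclass are joined by a path of length $k$.
\begin{definition}
The cyclic subclasses of the limit classes are called \emph{phases}. We denote by $\Gamma$ the set of all phases, by $\sigma$ the permutation of $\Gamma$ that sends every phase to the next one, and by $D$ the order of $\sigma$, which is the least common multiple of the periods $d_W$.
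\end{definition}

Suppose that all rows $T(\cdot|x)$ of an ITO are polytopes. Checking the vertices shows that $x\to_Wy$ holds exactly when some $P\in T(\cdot|x)$ has $P(1_W)=1$ and $P(1_{\{y\}})>0$. The limit classes are then the maximal end components, that is, the critical classes of \citet{ag}. In general the relation contains more information.

\begin{example}\label{ex-eps}
Let $\X=\{x,y,z\}$, where $z$ is absorbing and $y$ moves to $x$ with certainty. For $\alpha\in\{1,2\}$ let $T(\cdot|x)$ be the convex hull of the vectors
\[ (\varepsilon,\;1-\varepsilon-\varepsilon^\alpha,\;\varepsilon^\alpha),\qquad0\le\varepsilon\le1/3, \]
whose entries are the probabilities of $x$, $y$ and $z$. In both cases the limit classes are $W=\{x,y\}$ and $\{z\}$. The loop $x\to_Wx$ is present only for $\alpha=2$. So $D=2$ for $\alpha=1$, and indeed $\uT$ then interchanges the gambles $(1,\frac12,0)$ and $(\frac12,1,0)$. For $\alpha=2$ we have $D=1$, and all orbits converge by Theorem~\ref{thm-orbits} below.

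The rows of the two chains have the same possible supports. The chains therefore have the same weak and strong accessibility relations and the same critical graph, so none of these can decide convergence. Rows with entries $\varepsilon$ and $\varepsilon^2$ are a known source of counterexamples; see \citep{dbep,sangalli}.
\end{example}

\subsection{Ordering the classes}
Given an ordered partition $\X_1,\dots,\X_k$ of $\X$ and a state $x\in\X_i$, we write
\[ U_x=\bigcup_{j<i}\X_j\qquad\text{and}\qquad L_x=\bigcup_{j>i}\X_j. \]

\begin{proposition}\label{prop-order}
The limit classes and the singletons of transitory states can be arranged in an ordered partition such that $U_x\preceq_xL_x$ for every state $x$.
\end{proposition}
\begin{proof}
The partition with the single block $\X$ satisfies $U_x\preceq_xL_x$, both sets being empty. Suppose that a partition has this property, and that one of its blocks $W$ has a non-empty proper subset $A$ with no arrow of $\to_W$ from $W\setminus A$ to $A$. Replace $W$ by the two blocks $A$ and $W\setminus A$, in this order. Nothing changes for $x\notin W$. For $x\in A$ the set $U_x$ is unchanged and $L_x$ grows. For $x\in W\setminus A$, Lemma~\ref{lem-dom} gives
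\[ A\preceq_xW^c=U_x\cup L_x\preceq_xL_x \]
in terms of the old partition, whence $U_x\cup A\preceq_xL_x$. So the new partition has the property too.

We repeat this step as long as possible. In the end every block is irreducible or a singleton. No step splits an irreducible set $V\subseteq W$, because an arrow of $\to_V$ from $V\setminus A$ to $V\cap A$ would also be an arrow of $\to_W$. Hence every limit class lies in a block, and by maximality it equals that block. An irreducible block lies in a limit class and so is one. The remaining blocks are singletons of transitory states.
\end{proof}
The proof is also an algorithm. It makes fewer than $|\X|$ splits, so the limit classes and their periods are found with $O(|\X|^3)$ tests of the one-step relation $x\to_Wy$.

From now on we fix a partition as in Proposition~\ref{prop-order}. We put $J_x=\sigma\gamma$ if $x$ lies in the phase $\gamma$, and $J_x=\emptyset$ if $x$ is transitory.

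\begin{lemma}\label{lem-succ}
The following hold.
\begin{enumerate}[(i)]
\item $J_x^c\preceq_xL_x$ for every state $x$.
\item If $W$ is a limit class and $x\to_Wy$, then $F(a1_{\{y\}}-b1_{J_x^c})(x)>0$ for all $a,b>0$.
\item If $x$ lies in the phase $\gamma$, then $Ff(x)\ge\min_{\sigma\gamma}f$ for every gamble $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be the block of $x$. There is no arrow of $\to_W$ from $x$ to $W\setminus J_x$. This is also true for transitory $x$, since a loop would make $W=\{x\}$ irreducible. By Lemma~\ref{lem-dom},
\[ J_x^c\preceq_xW^c=U_x\cup L_x\preceq_xL_x, \]
which proves (i). In (ii), the relation $\{y\}\preceq_xJ_x^c$ would give $\{y\}\preceq_xW^c$, contrary to $x\to_Wy$. So (ii) follows from \eqref{eq-neg}.

Every state of a limit class has an outgoing arrow. Letting $a\to0$ in (ii) thus gives $F(-b1_{J_x^c})(x)\ge0$ for all $b>0$. Since $f-\min_{\sigma\gamma}f\ge-b1_{J_x^c}$ for large $b$, we obtain (iii).
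\end{proof}
The last block cannot consist of a transitory state $x$, because (i) would then say that the constant gamble $1$ lies in $\Nc_x$. So there is at least one limit class.

For $w\in\RR^\Gamma$ let $\widetilde w=\sum_\gamma w(\gamma)1_\gamma$. The next lemma is the key step. It provides a gamble whose values on the phases can be perturbed independently of each other without the perturbation being washed out.

\begin{lemma}\label{lem-barrier}
There are a number $\delta>0$ and a gamble $h$, constant on each block and with different values on different blocks, such that
\begin{equation}\label{eq-barrier}
F(h+\widetilde w)\le h+\widetilde{w\circ\sigma}-\delta1_Z\qquad\text{whenever }\|w\|\le\delta.
\end{equation}
Consequently, for the same $w$,
\begin{equation}\label{eq-barrierD}
F^D(h+\widetilde w)\le h+\widetilde w-\delta1_Z.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-succ}\,(i) there are $\kappa\ge1$ and $t_0>0$ such that
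\begin{equation}\label{eq-kappa}
F\bigl(t(1_{J_x^c}-\kappa1_{L_x})\bigr)(x)\le0\qquad\text{for all }x\in\X\text{ and }0\le t\le t_0.
\end{equation}
Let $k$ be the number of blocks and choose $s>0$ with $2s(2\kappa)^k\le t_0$. Put $\delta=s/2$, and $h=-s(2\kappa)^i$ on $\X_i$.

Fix a state $x$ and let $\theta=-h(x)$, so that $2\delta\le\theta\le t_0/2$. Let $c$ be the value at $x$ of the right-hand side of \eqref{eq-barrier}. Thus $c=h(x)+w(\sigma\gamma)$ if $x\in\gamma$, and $c=h(x)-\delta$ if $x$ is transitory. The gamble $u=h+\widetilde w-c$ vanishes on $J_x$, and everywhere
\[ u\le h+\theta+2\delta\le h+2\theta. \]
Now $h<0$ on $\X$, $h\le-2\kappa\theta$ on $L_x$, and $L_x\subseteq J_x^c$. Therefore
\[ u\le2\theta(1_{J_x^c}-\kappa1_{L_x}). \]
By \eqref{eq-kappa} we get $Fu(x)\le0$, which is \eqref{eq-barrier} at $x$. Applying \eqref{eq-barrier} $D$ times gives \eqref{eq-barrierD}.
\end{proof}

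\subsection{Periodic orbits}
We first follow an orbit on the limit classes and then pass to the transitory states.

\begin{proposition}\label{prop-phases}
For every gamble $f$ there is a vector $Mf\in\RR^\Gamma$ such that
\[ \lim_{n\to\infty}F^{Dn}f(y)=Mf(\gamma)\qquad\text{for all }\gamma\in\Gamma\text{ and }y\in\gamma. \]
Moreover, $Mf(\gamma)\ge\min_\gamma f$ and $M(Ff)=(Mf)\circ\sigma$.
\end{proposition}
\begin{proof}
Let $f_n=F^nf$ and $m_n(\gamma)=\min_\gamma f_n$. By Lemma~\ref{lem-succ}\,(iii),
\begin{equation}\label{eq-min}
m_{n+1}(\gamma)\ge m_n(\sigma\gamma).
\end{equation}
Hence the bounded sequence $m_{Dn}(\gamma)$ is non-decreasing. We define $Mf(\gamma)$ as its limit.

Let $W$ be the limit class containing $\gamma$. Choose a multiple $k$ of $D$ such that any two states of $\gamma$ are joined by a $\to_W$-path of length $k$. Fix $b>\max f-\min f$, and for $a>0$ put
\[ \varphi(a)=\min_{x\to_Wy}F(a1_{\{y\}}-b1_{J_x^c})(x). \]
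This is positive by Lemma~\ref{lem-succ}\,(ii). Given $a>0$, let $a_0=a$ and $a_{j+1}=\varphi(a_j)$.

Write $m=m_n(\gamma)$, and suppose that $f_n(y)\ge m+a$ for some $y\in\gamma$. Take any $x\in\gamma$ and a path
\[ x=x_k\to_Wx_{k-1}\to_W\cdots\to_Wx_0=y. \]
By \eqref{eq-min} we have $f_{n+j}\ge m$ on $\sigma^{-j}\gamma=J_{x_{j+1}}$. So if $f_{n+j}(x_j)\ge m+a_j$, then
\[ f_{n+j}-m\ge a_j1_{\{x_j\}}-b1_{J_{x_{j+1}}^c}, \]
and therefore $f_{n+j+1}(x_{j+1})\ge m+a_{j+1}$. By induction $f_{n+k}(x)\ge m+a_k$. As $x\in\gamma$ was arbitrary,
\[ m_{n+k}(\gamma)\ge m_n(\gamma)+a_k. \]
The number $a_k>0$ does not depend on $n$, so this can happen for only finitely many multiples $n$ of $D$. Thus $\max_\gamma f_{Dn}-m_{Dn}(\gamma)\to0$, which proves the convergence.

Finally, \eqref{eq-min} gives $M(Ff)\ge(Mf)\circ\sigma$ for all $f$. Hence
\[ Mf=M(F^Df)\ge M(Ff)\circ\sigma^{D-1}\ge(Mf)\circ\sigma^D=Mf, \]
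and equality holds throughout.
\end{proof}

\begin{proposition}\label{prop-compare}
For all gambles $f$ and $g$,
\[ \limsup_{n\to\infty}\max_\X(F^nf-F^ng)\le\limsup_{n\to\infty}\max_R(F^nf-F^ng). \]
\end{proposition}
\begin{proof}
Let $0<\lambda<1$, $f_n=F^nf$ and $u_n=(1-\lambda)F^ng+\lambda h$. Convexity and \eqref{eq-barrier} with $w=0$ give $Fu_n\le u_{n+1}-\lambda\delta1_Z$. With $\beta_n=\max_\X(f_n-u_n)$ we obtain
\[ f_{n+1}\le Fu_n+\beta_n\le u_{n+1}+\beta_n-\lambda\delta1_Z, \]
and so
\[ \beta_{n+1}\le\max\bigl\{\beta_n-\lambda\delta,\ \max_R(f_{n+1}-u_{n+1})\bigr\}. \]
The sequence $\beta_n$ is bounded. Taking upper limits therefore yields
\[ \limsup_{n\to\infty}\beta_n\le\limsup_{n\to\infty}\max_R(f_n-u_n). \]
Since $\|u_n-F^ng\|\le\lambda(\|g\|+\|h\|)$ for all $n$, the claim follows as $\lambda\to0$.
\end{proof}

Let $K=\{Mf\colon f\in\RR^\X\}$. A gamble $g$ is \emph{periodic} if $F^rg=g$ for some $r\ge1$.

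\begin{theorem}\label{thm-orbits}
Let $F$ be a convex transition operator.
\begin{enumerate}[(i)]
\item For every $v\in K$ there is a unique periodic gamble $\Phi v$ that equals $v(\gamma)$ on each phase $\gamma$, and there are no other periodic gambles. The map $\Phi$ is a monotone isometry, $F\Phi v=\Phi(v\circ\sigma)$, and for all $f$ and $r\ge0$,
\[ \lim_{n\to\infty}F^{Dn+r}f=\Phi\bigl((Mf)\circ\sigma^r\bigr). \]
\item A vector $v$ lies in $K$ if and only if some gamble $u$ with $F^Du\le u$ equals $v(\gamma)$ on each phase $\gamma$; in that case $Mu=v$. The set $K$ is closed and convex, contains the constants, and is closed under minima and under $v\mapsto v\circ\sigma$. It has an interior point $v_0$ with $v_0\circ\sigma=v_0$.
\item The set of fixed points of $F$ is isometric to a convex set whose dimension equals the number of limit classes. The least periods of the periodic gambles are exactly the divisors of $D$.
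\item The orbit $F^nf$ converges if and only if $(Mf)\circ\sigma=Mf$. All orbits converge if and only if every limit class is aperiodic.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Proposition~\ref{prop-phases}, applied to $f,Ff,\dots,F^{D-1}f$, shows that $F^{n+D}f-F^nf$ tends to $0$ on $R$. By Proposition~\ref{prop-compare}, applied to $f$ and $F^Df$ in both orders, it tends to $0$ on $\X$. So an accumulation point $g$ of the bounded sequence $F^{Dn}f$ satisfies $F^Dg=g$. The distance $\|F^{Dn}f-g\|$ is then non-increasing, and hence $F^{Dn}f\to g$. Clearly $Mg=Mf$. If $f$ is itself periodic, then it occurs infinitely often in this sequence, so $f=g$. Thus the periodic gambles are the fixed points of $F^D$, and $M$ maps them onto $K$.

If $g$ is periodic, then $F^ng$ equals $Mg(\sigma^n\gamma)$ on $\gamma$. For periodic $g$ and $g'$, Proposition~\ref{prop-compare} therefore gives
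\[ \max_\X(g-g')\le\max_\Gamma(Mg-Mg'). \]
The reverse inequality is trivial. So $M$ is injective on the periodic gambles, and its inverse $\Phi$ is a monotone isometry. The remaining claims follow from $M(Ff)=(Mf)\circ\sigma$.

(ii): For $v\in K$ we can take $u=\Phi v$. Conversely, given such a $u$, we have $Mu\le v$ because $F^{Dn}u\le u$, and $Mu\ge v$ by Proposition~\ref{prop-phases}. The gambles $u$ that are constant on phases and satisfy $F^Du\le u$ form a convex set that contains the constants and is closed under minima. Hence so does $K$. It is closed, being isometric to the closed set of periodic gambles, and it is invariant under $\sigma$ by Proposition~\ref{prop-phases}. Let $v_0(\gamma)$ be the value of $h$ on $\gamma$. Then $v_0\circ\sigma=v_0$, and \eqref{eq-barrierD} shows that $v_0+w\in K$ whenever $\|w\|\le\delta$.

(iii): By (i), the fixed points correspond to the vectors $v\in K$ with $v\circ\sigma=v$. These form a convex neighbourhood of $v_0$ in the space of all $\sigma$-invariant vectors, whose dimension is the number of limit classes.

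Every least period divides $D$. Conversely, let $r$ divide $D$. On the consecutive phases $\gamma_0,\dots,\gamma_{d_W-1}$ of each limit class $W$, put $w(\gamma_j)=\delta$ if $\gcd(r,d_W)$ divides $j$, and $w(\gamma_j)=0$ otherwise. The least period of $\Phi(v_0+w)$ is the least common multiple of the numbers $\gcd(r,d_W)$, which is $\gcd(r,D)=r$.

(iv) follows from (i) and (iii).
\end{proof}

\section{Invariant IEFs and convergence}\label{s-inv}
Now let $T$ be an arbitrary ITO and $F=\uT$. For each phase $\gamma$, the functional $f\mapsto Mf(\gamma)$ is a limit of upper expectations. It is therefore the upper expectation of an IEF $M_\gamma$, the limit distribution along multiples of $D$ of the chain started in $\gamma$.

The set $K$ is now a convex cone, and $\Phi$ is non-negatively homogeneous and fixes the constants. It is also subadditive. Indeed, $u=\Phi v+\Phi v'$ satisfies $\uT^Du\le u$, so by Theorem~\ref{thm-orbits},
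\[ \Phi(v+v')=\lim_{n\to\infty}\uT^{Dn}u\le u. \]

\subsection{Phases and minimal permanent classes}
\begin{proposition}\label{prop-mpc}
Every phase contains a minimal permanent class. Every minimal permanent class $B$ is contained in a phase $\gamma$, and $\uM_\gamma(1_B)=1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-succ}\,(iii), every phase strongly leads to itself in $D$ steps. This proves the first claim.

Let $B$ be a minimal permanent class with $\uT^r1_B\ge1_B$. Then $\uT^{rn}1_B=1$ on $B$ for all $n$. In Lemma~\ref{lem-barrier} choose $w$ injective and so small that the level sets of $u=h+\widetilde w$ are the phases and the singletons of transitory states. By \eqref{eq-barrierD} we have $\uT^{rD}u\le u-\delta1_Z$.

Let $B'$ be the set of states in $B$ where $u$ attains its minimum over $B$, and let $x\in B'$. There is an expectation functional $P\le\uT^{rD}(\cdot)(x)$ with $P(1_B)=1$. It satisfies
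\[ u(x)\le P(u)\le u(x)-\delta1_Z(x). \]
So $x$ is not transitory and $P(1_{B'})=1$. Thus $B'$ strongly leads to itself, and $B'=B$ by minimality. Hence $u$ is constant on $B$, and $B$ lies in a phase $\gamma$. Since $\uT^{rDn}1_B=1$ on $B$, we get $\uM_\gamma(1_B)=1$.
\end{proof}

We choose, arbitrarily, one minimal permanent class $B_\gamma$ in each phase $\gamma$. For $w\in\RR^\Gamma$ we write
\[ w^\sharp=\sum_{\gamma\in\Gamma}w(\gamma)1_{B_\gamma}. \]

\begin{lemma}\label{lem-rho}
For every $w\in\RR^\Gamma$ there is a least vector $\rho w\in K$ with $\rho w\ge w$. If $w\ge0$, then $\rho w=Mw^\sharp$.
\end{lemma}
\begin{proof}
Since $K$ is invariant under the addition of constants, we may assume that $w\ge0$. Then $Mw^\sharp(\gamma)\ge w(\gamma)\uM_\gamma(1_{B_\gamma})=w(\gamma)$. If $v\in K$ and $v\ge w$, then $\Phi v\ge0$. Hence $\Phi v\ge w^\sharp$ and $v=M\Phi v\ge Mw^\sharp$.
\end{proof}
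Because $K$ is a $\sigma$-invariant convex cone containing the constants, $\rho$ is subadditive and non-negatively homogeneous, $\rho(w\circ\sigma)=(\rho w)\circ\sigma$, and $w\le\rho w\le\max w$.

\subsection{Classification of invariant IEFs}
We now consider IEFs on the set $\Gamma$, that is, non-empty closed convex subsets $C$ of the simplex $\Delta(\Gamma)$ of probability vectors. We write $\mu(v)=\sum_\gamma\mu(\gamma)v(\gamma)$. The image $\sigma C$ of $C$ under $\sigma$ has upper expectation $w\mapsto\uC(w\circ\sigma)$. Every such $C$ defines an IEF $M_C$ on $\X$ by
\begin{equation}\label{eq-MC}
\uM_C(f)=\uC(Mf)=\max_{\mu\in C}\sum_{\gamma\in\Gamma}\mu(\gamma)\uM_\gamma(f).
\end{equation}
By Proposition~\ref{prop-phases} and Theorem~\ref{thm-orbits},
\begin{equation}\label{eq-MCprop}
M_CT=M_{\sigma C}\qquad\text{and}\qquad\uM_C(\Phi v)=\uC(v)\quad(v\in K).
\end{equation}

\begin{definition}
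An IEF $C$ on $\Gamma$ is \emph{saturated} if it contains, with every $\mu$, all $\nu\in\Delta(\Gamma)$ such that $\nu(v)\le\mu(v)$ for all $v\in K$. The \emph{trace} of an IEF $E$ on $\X$ is
\[ \tr E=\{\mu\in\Delta(\Gamma)\colon\mu(v)\le\uE(\Phi v)\text{ for all }v\in K\}. \]
\end{definition}

\begin{proposition}\label{prop-trace}
For every IEF $E$, the trace is a saturated IEF on $\Gamma$, and
\begin{enumerate}[(i)]
\item $\up{\tr E}(w)=\uE(\Phi\rho w)$ for all $w\in\RR^\Gamma$;
\item $\tr(ET)=\sigma\tr E$;
\item $ET^{Dn}$ converges to $M_{\tr E}$;
\item $\up{\tr E}(w)=\lim_{n\to\infty}\uE(\uT^{Dn}w^\sharp)$ for all $w\ge0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By the properties of $\Phi$ and $\rho$, the functional $w\mapsto\uE(\Phi\rho w)$ is the upper expectation of an IEF $C$ on $\Gamma$. As $\rho v=v$ on $K$, we have $C\subseteq\tr E$. Conversely, every $\mu\in\tr E$ satisfies $\mu(w)\le\mu(\rho w)\le\uE(\Phi\rho w)$ and so lies in $C$. This proves (i). The trace is saturated by its definition.

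Claim (ii) follows from (i) and $\uT\Phi\rho w=\Phi\rho(w\circ\sigma)$. By Theorem~\ref{thm-orbits} and (i),
\[ \uE(\uT^{Dn}f)\to\uE(\Phi Mf)=\up{\tr E}(Mf), \]
which is (iii). Taking $f=w^\sharp$ and using Lemma~\ref{lem-rho} gives (iv).
\end{proof}

\begin{theorem}\label{thm-class}
Let $T$ be an ITO. The map $C\mapsto M_C$ is a bijection from the saturated IEFs on $\Gamma$ onto the $T^D$-invariant IEFs on $\X$. Its inverse is the trace, and both maps preserve inclusions and convex combinations. The $T$-invariant IEFs correspond exactly to the saturated sets with $\sigma C=C$. For every $T^D$-invariant $E$,
\begin{equation}\label{eq-mass}
\tr E=\bigl\{(P(1_\gamma))_{\gamma\in\Gamma}\colon P\in E,\ P(1_R)=1\bigr\}.
\end{equation}
\end{theorem}
\begin{proof}
If $E$ is $T^D$-invariant, then $E=M_{\tr E}$ by Proposition~\ref{prop-trace}\,(iii). Conversely, let $C$ be saturated. By \eqref{eq-MCprop}, $M_C$ is $T^D$-invariant and
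\[ \tr M_C=\{\nu\in\Delta(\Gamma)\colon\nu(v)\le\uC(v)\text{ for all }v\in K\}\supseteq C. \]
Let $\nu\in\Delta(\Gamma)\setminus C$, and let $K^\circ$ be the polar cone of $K$. Saturation means that $\nu$ does not lie in the closed convex set $C+K^\circ$. So there is a vector $v$ with $\nu(v)>\sup_{\xi\in C+K^\circ}\xi(v)$. Finiteness of the supremum forces $v\in K^{\circ\circ}=K$, and then $\nu(v)>\uC(v)$. Hence $\tr M_C=C$, and the two maps are mutually inverse.

Inclusions and convex combinations are preserved by \eqref{eq-MC} and Proposition~\ref{prop-trace}\,(i). If $ET=E$, then $\sigma\tr E=\tr E$ by Proposition~\ref{prop-trace}\,(ii). If $\sigma C=C$, then $M_CT=M_C$ by \eqref{eq-MCprop}.

It remains to prove \eqref{eq-mass}. If $P\in E$ and $P(1_R)=1$, then for all $v\in K$,
\[ \sum_\gamma P(1_\gamma)v(\gamma)=P(\Phi v)\le\uE(\Phi v). \]
Conversely, let $\mu\in\tr E$. Since $\uM_\gamma(1_\gamma)=1$, we can choose $P_\gamma\in M_\gamma$ with $P_\gamma(1_\gamma)=1$. By \eqref{eq-MC}, $P=\sum_\gamma\mu(\gamma)P_\gamma$ belongs to $M_{\tr E}=E$, and $P(1_\gamma)=\mu(\gamma)$ for all $\gamma$.
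\end{proof}
Thus an invariant IEF is determined by the ways in which it can distribute the whole probability mass among the phases. The next example shows that no further restriction on $K$ and $\sigma$ is hidden in this classification.

\begin{example}
Let $\tau$ be a permutation of $\X$. Let $K_0\subseteq\RR^\X$ be a closed convex cone with non-empty interior that contains the constants and is closed under minima and under $v\mapsto v\circ\tau$. Every gamble $f$ has a least majorant $\rho_0f$ in $K_0$, and $\uT f=(\rho_0f)\circ\tau$ is an upper transition operator. It maps all gambles into $K_0$ and acts there as $v\mapsto v\circ\tau$, so its periodic gambles are the elements of $K_0$. Since $K_0$ has interior points, Theorem~\ref{thm-orbits}\,(i) shows that the phases are all the singletons of $\X$, that $K=K_0$, and that $\sigma=\tau$.
\end{example}

\subsection{Convergence from an arbitrary initial IEF}
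\begin{theorem}\label{thm-conv}
Let $T$ be an ITO and $E$ an IEF. For every $r\ge0$,
\[ \lim_{n\to\infty}ET^{Dn+r}=M_{\sigma^r\tr E}. \]
The following are equivalent:
\begin{enumerate}[(i)]
\item the sequence $ET^n$ converges;
\item $\sigma\tr E=\tr E$;
\item the sequence $\uE(\uT^nw^\sharp)$ converges for every $w\ge0$.
\end{enumerate}
In that case the limit in (iii) is $\up{\tr E}(w)$, and the limit in (i) is the unique $T$-invariant IEF with the same trace as $E$. The sequence $ET^n$ converges for every $E$ if and only if every limit class is aperiodic.
\end{theorem}
\begin{proof}
Proposition~\ref{prop-trace}, applied to $ET^r$, gives the first formula, and also
\[ \lim_{n\to\infty}\uE(\uT^{Dn+r}w^\sharp)=\up{\sigma^r\tr E}(w)\qquad(w\ge0). \]
By the first formula, (ii) implies (i), and (i) clearly implies (iii). By the second, (iii) implies that $\tr E$ and $\sigma\tr E$ have the same upper expectation on non-negative vectors, which is (ii). The description of the limit follows from Theorem~\ref{thm-class}.

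If $D=1$, then (ii) always holds. If $D>1$, then some sequence $\uT^nf(x)$ diverges by Theorem~\ref{thm-orbits}, so the chain started in $x$ does not converge.
\end{proof}

\subsection{Extremal IEFs}
For $\emptyset\ne\Gamma_1\subseteq\Gamma$, the \emph{face} $\Delta(\Gamma_1)$ consists of the probability vectors supported in $\Gamma_1$. An IEF on $\Gamma$ is a face if and only if every singleton has upper probability $0$ or $1$. Since the classes $B_\gamma$ were chosen arbitrarily, Proposition~\ref{prop-trace}\,(iv) gives
\begin{equation}\label{eq-single}
\lim_{n\to\infty}\uE(\uT^{Dn}1_B)=\up{\tr E}(1_{\{\gamma\}})
\end{equation}
for every minimal permanent class $B\subseteq\gamma$. In particular, a $T$-invariant IEF is extremal if and only if its trace is a face. The convergence and uniqueness statements in Theorems~1 and~2 of \citet{skulj} are now a special case of Theorem~\ref{thm-conv}.

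\begin{corollary}
Suppose that $\uE(\uT^n1_{B_\gamma})$ converges to $0$ or $1$ for every phase $\gamma$, and let $\Gamma_1$ be the set of phases for which the limit is $1$. Then $ET^n$ converges to the extremal invariant IEF with upper expectation $\max_{\gamma\in\Gamma_1}\uM_\gamma$.
\end{corollary}
\begin{proof}
By \eqref{eq-single} for $E$ and for $ET$, both $\tr E$ and $\sigma\tr E$ equal $\Delta(\Gamma_1)$.
\end{proof}

We can now answer the first two questions from the introduction. Theorem~\ref{thm-conv} shows that it is enough to test convergence on all non-negative combinations of indicators of minimal permanent classes. The indicators alone suffice only in exceptional cases, and otherwise no finite family of gambles does.

\begin{theorem}\label{thm-questions}
Let $T$ be an ITO.
\begin{enumerate}[(i)]
\item Every $T$-invariant IEF is a convex combination of extremal $T$-invariant IEFs if and only if $|\Gamma|\le2$ and $D=1$.
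\item Let $|\Gamma|\le2$. Then a $T$-invariant IEF is determined by the upper probabilities of the minimal permanent classes, and $ET^n$ converges whenever $\uE(\uT^n1_B)$ converges for every minimal permanent class $B$.
\item Let $|\Gamma|\ge3$, and let $f_1,\dots,f_l$ be any gambles. Then there are two different $T$-invariant IEFs with the same upper expectations of $f_1,\dots,f_l$. If $D>1$, there is also an IEF $E$ such that every sequence $\uE(\uT^nf_i)$ is constant, but $ET^n$ does not converge.
\end{enumerate}
\end{theorem}
\begin{proof}
If $|\Gamma|\le2$, an IEF on $\Gamma$ is determined by the upper probabilities of the singletons. So (ii) follows from \eqref{eq-single} and Theorems~\ref{thm-class} and~\ref{thm-conv}.

For the other parts, let $\eta$ be the uniform probability vector on $\Gamma$, let $v^\circ=v-\eta(v)$, and let $|\cdot|$ be the Euclidean norm on $\RR^\Gamma$. With $s=1/(2|\Gamma|)$ put
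\[ C_0=\Bigl\{\eta+z\colon\sum_\gamma z(\gamma)=0,\ |z|\le s\Bigr\},\qquad\text{so that}\qquad\uC_0(v)=\eta(v)+s|v^\circ|. \]
Since $\sigma C_0=C_0$, the IEF $M_{C_0}$ is $T$-invariant by \eqref{eq-MCprop}.

(i): If $E$ is a convex combination of extremal invariant IEFs, then on $K$ the function $v\mapsto\uE(\Phi v)$ is a convex combination of the functions $\max_{\Gamma_1}v$. It is therefore linear on some non-empty open subset of $K$. For $|\Gamma|\ge3$ the function $\uC_0$ is not linear on any non-empty open set, so $M_{C_0}$ is not such a combination.

If $|\Gamma|=2$ and $D=2$, the only $\sigma$-invariant face is $\Delta(\Gamma)$, so there is only one extremal invariant IEF. The invariant IEF $M_{C_0}$ differs from it, because $\uC_0(v)<\max v$ for non-constant $v\in K$.

If $|\Gamma|=1$, the only invariant IEF is extremal. Finally, let $\Gamma=\{\gamma_1,\gamma_2\}$ and $D=1$, and identify an IEF on $\Gamma$ with the interval of probabilities of $\gamma_1$. The cone $K$ is either the whole plane or, after renumbering, the half-plane $v(\gamma_1)\ge v(\gamma_2)$. In the first case all intervals are saturated, and
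\[ [a,b]=a\{1\}+(1-b)\{0\}+(b-a)[0,1]. \]
In the second case the saturated intervals are $[0,b]=(1-b)\{0\}+b[0,1]$. Either way, every saturated set is a convex combination of saturated faces, and Theorem~\ref{thm-class} applies.

(iii): Let $V$ be the finite $\sigma$-invariant set consisting of $0$ and all vectors $(Mf_i)\circ\sigma^j$. For $u\in V$, the span of $u$ and the constants is a proper subspace of $\RR^\Gamma$. Since $K$ has interior points, there is a vector $v\in K$ outside all these subspaces which, if $D>1$, also satisfies $v\circ\sigma\ne v$. Let $V'=V\cup\{v\circ\sigma\}$ if $D>1$, and $V'=V$ otherwise.

Put $z=v^\circ/|v^\circ|$. By the choice of $v$, every non-constant $u\in V'$ satisfies $\langle z,u^\circ\rangle<|u^\circ|$. Hence for small $\varepsilon>0$ the probability vector $\mu=\eta+(1+\varepsilon)sz$ satisfies
\[ \mu(u)\le\uC_0(u)\quad\text{for all }u\in V',\qquad\text{while}\qquad\mu(v)>\uC_0(v). \]
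Let $C_1$ be the convex hull of $C_0$ and $\mu$, and let $C_2$ be the convex hull of all the sets $\sigma^jC_1$. Then $\uC_1=\uC_0$ on $V'$, $\uC_2=\uC_0$ on $V$, and $\uC_2(v)\ge\uC_1(v)>\uC_0(v)$. The invariant IEFs $M_{C_0}$ and $M_{C_2}$ thus agree on every $f_i$ and differ on $\Phi v$.

If $D>1$, take $E=M_{C_1}$. Then
\[ \uE(\uT^nf_i)=\uC_1\bigl((Mf_i)\circ\sigma^n\bigr)=\uC_0(Mf_i) \]
for all $n$. On the other hand, the periodic sequence $\uE(\uT^n\Phi v)=\uC_1(v\circ\sigma^n)$ takes the value $\uC_1(v)$ at $n=0$ and the smaller value $\uC_0(v\circ\sigma)=\uC_0(v)$ at $n=1$. So $ET^n$ does not converge.
\end{proof}

\section{Conclusions}
The long-term behaviour of a finite imprecise Markov chain is governed by its limit classes. They are found by finitely many tests on the one-step transition probabilities, and they determine exactly which periods occur and whether the chain always converges. The same holds for convex transition operators, where they also give the dimension of the eigenspace.

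The invariant imprecise distributions correspond to the saturated, $\sigma$-invariant convex sets of probability vectors on the phases. Each of them is an upper envelope of convex combinations of the finitely many IEFs $M_\gamma$. With three or more phases, convex combinations of extremal distributions do not exhaust them, and finitely many upper expectations cannot distinguish them.

We have not considered the speed of convergence. Example~\ref{ex-eps} suggests that it depends on how fast the ratios defining $\to_W$ grow, and it would be useful to make this dependence quantitative.

\end{document}
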